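# Quasi Instrumental Variable Methods Without Stable Confounding or Stable Treatment Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Instrumental variable (IV) analyses rest on exclusion and independence conditions that are often doubtful. Quasi instrumental variable (QIV) methods avoid these conditions by assuming that neither the confounding bias nor the treatment effect changes with the instrument. We show that, for a continuous outcome, both stability assumptions can be removed. We let confounding and the treatment effect depend on the QIV through $d$ unknown indices, within an unknown analytic family. We require that the QIV reshape the distribution of the treatment-free outcome along $p$ polynomial directions, on an unknown scale. If $p\ge\max(4d+1,2)$, then the proportion of treated individuals who are affected by treatment is identified with no further restriction on the effect. Under a nonparametric model of response types, so is the joint distribution of the two potential outcomes among the treated. The threshold on $p$ is exact for every $d$. The results cover a finite-valued hidden confounder that is arbitrarily associated with the instrument and the treatment, with no proxies. In that model we also identify the population average effect. We give a consistent estimator and confidence sets that are valid at every sample size.

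## 1 Introduction

Unmeasured confounding is the main obstacle to learning the average treatment effect on the treated (ATT) from observational data. An instrumental variable can overcome it if the instrument (IV.1) predicts treatment, (IV.2) has no direct effect on the outcome, and (IV.3) is independent of the hidden confounders. A further restriction is needed for point identification, such as the absence of effect modification by the instrument (Robins, 1994). Conditions (IV.2) and (IV.3) cannot be verified. In Mendelian randomization they are threatened by pleiotropy and population stratification.

Several strategies tolerate invalid instruments. Some assume that enough of the candidates are valid (Kang et al., 2016; Guo et al., 2018), or that direct effects are unrelated to instrument strength (Bowden et al., 2015). Others exploit heteroscedasticity of the treatment (Lewbel, 2012; Tchetgen Tchetgen et al., 2021).

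The strategies closest to ours use the association between the instrument and the outcome. Z. Liu et al. (2023) combine a constant additive ATT, a constant log-linear confounding odds ratio and outcome heteroscedasticity. Z. Liu et al. (2025), whose work is our starting point, require only that a *quasi instrumental variable* predict the outcome among the untreated. They identify the ATT for a binary outcome when multiplicative confounding and the additive ATT are both stable across QIV levels. They derive these conditions from an equilibrium model in which the QIV is independent of the confounder given treatment. J. Liu et al. (2026) instead retain (IV.3), and assume a stable additive direct effect and a multiplicative treatment model.

These results leave three difficulties. First, an instrument that is associated with the confounder will generally change the confounding bias. It will also change who is treated, and hence the ATT. Second, stability holds on a chosen scale, and the answer depends on that choice. Third, identifying an average does not reveal how many individuals are helped or harmed.

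We address all three by showing that **confounding and the treatment effect may both vary with the QIV, provided they vary in fewer directions than the outcome distribution does.** Suppose they vary through $d$ unknown indices, while the QIV moves the treatment-free outcome distribution along $p$ polynomial directions. Our main results are as follows.

1. If $p\ge\max(4d+1,2)$, any two explanations of the data differ by a kernel of finite rank. This identifies the proportion of treated individuals whose outcome is changed by treatment (Theorem 1).
2. Suppose also that the treated fall into finitely many hidden response types, each with an unknown response curve and noise law. Then the joint law of the potential outcomes among the treated is identified (Theorem 2).
3. For a finite-valued hidden confounder, the response model can be replaced by a nondegeneracy and a completeness condition. Under rank conditions, the population average effect is identified too (Theorem 3).
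4. For every $d$, identification can fail at each smaller value of $p$ (Theorem 4).

We are not aware of an earlier result that identifies these quantities while allowing (IV.2), (IV.3) and both stability conditions to fail.

Several ingredients come from earlier work. We describe confounding by the odds of treatment given the treatment-free outcome, as in L. Liu et al. (2020). Wu and Mao (2025) and Shahn and Madigan (2025) identify joint laws of potential outcomes through a transition kernel, but they assume that the kernel is invariant and that there is no hidden confounding. Proximal methods handle a finite hidden confounder with two proxies that satisfy exclusion restrictions (Miao et al., 2018). Theorem 1 was suggested by the fact that operators which are linearly dependent at every vector have a nontrivial combination of small rank (Amitsur, 1965; Brešar and Šemrl, 1999). We need a nonlinear version on a finite-dimensional set of vectors, and we prove it directly.

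Section 2 presents the model and the identification results. Section 3 treats estimation, and Section 4 discusses limitations. All proofs are in the Supplementary Materials.

## 2 QIV-based Test and Identification

### 2.1 Problem Setup

We observe a real outcome $Y$, a binary treatment $A$, and pretreatment variables $Z$ in a standard Borel space. The identification results may be read conditionally on further covariates. Since no exclusion restriction is imposed, such covariates may also be placed in $Z$.

Let $Y_0,Y_1$ be the potential outcomes. We assume that $Y=Y_A$ and that $0<P(A=1\mid Z)<1$. Write

$$
P_z=\text{law of }Y_0\text{ given }(A=0,Z=z),\qquad J_z=\text{law of }(Y_0,Y_1)\text{ given }(A=1,Z=z).
$$

The observed distribution determines the law of $(A,Z)$, the laws $P_z$, and the second marginal of $J_z$. Two laws that agree on these are *observationally equivalent*. Our target is $J_z$. When the outcomes are integrable, it determines the ATT $\gamma=E(Y_1-Y_0\mid A=1)$.

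For a kernel $M$, let $M\phi(y)=\int\phi(y_1)M(y,dy_1)$. Let $\Phi$ be the countable set of functions $\cos(\omega y_1)$ and $\sin(\omega y_1)$ with $\omega$ rational. It contains the constant $1$, and it determines finite signed measures on $\mathbb R$.

### 2.2 An Initial Identification Strategy

A simple case motivates the approach. Let $f_{az}$ be the outcome density in arm $a$ at $Z=z$. Let $v_z(y)$ be the odds of treatment given $Y_0=y$ and $Z=z$. If $Y_1=Y_0+\delta$, then

$$
\frac{f_{1z}(y)}{f_{0z}(y)}\ \propto\ v_z(y-\delta)\,\frac{f_{0z}(y-\delta)}{f_{0z}(y)}.
$$

When $\delta=0$, the observed ratio varies with $z$ only as much as $v_z$ does. When $\delta\ne0$, it also inherits the variation of $f_{0z}$.

Confounding thus reweights the features that $Z$ imprints on the outcome distribution, whereas treatment moves them. If those features vary in enough directions, a low-dimensional reweighting should be unable to imitate a movement. We now make this precise.

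### 2.3 A Generative Model of Unstable Hidden Confounding

**Assumption 1 (Instability of dimension $d$).** There are a $\sigma$-finite measure $\mu$, positive functions $b_z$, an open set $\Theta\subset\mathbb R^d$ and a measurable map $z\mapsto\theta(z)\in\Theta$ such that, for almost every $z$,

$$
P_z(dy)\propto b_z(y)\,w_{\theta(z)}(y)\,\mu(dy),\qquad 
J_z(dy,dy_1)\propto b_z(y)\,M_{\theta(z)}(y,dy_1)\,\mu(dy).\tag{1}
$$

Each $w_\theta$ is a positive function bounded away from zero. Each $M_\theta$ is a nonnegative kernel with $M_\theta1\neq0$ in $L^\infty(\mu)$. The maps $\theta\mapsto w_\theta$ and $\theta\mapsto M_\theta\phi$, for $\phi\in\Phi$, are real analytic with values in $L^\infty(\mu)$.

The function $b_z$ carries the direct effect of $Z$ on the outcome. The ratio $M_\theta1/w_\theta$ is proportional to the odds of treatment given $Y_0$. Once normalized, $M_\theta$ is the law of $Y_1$ given $Y_0$ among the treated.

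Only the bound $d$ is known. The families $w_\theta$ and $M_\theta$ are unknown, the indices $\theta(z)$ need not be continuous, and the law of $(A,Z)$ is unrestricted. The case $d=0$ corresponds to stable confounding and a stable effect.

**Example 1 (A finite hidden confounder).** Let $U\in\{1,\dots,r\}$, with $(Y_0,Y_1)\perp A\mid(U,Z)$. The law of $(Z,U,A)$ is arbitrary, subject to $P(A=a,U=u\mid Z)>0$. Suppose that

$$
P(Y_0\in dy,\,Y_1\in dy_1\mid U=u,Z=z)\propto b_z(y)\,w_u(y)\,K_u(y,dy_1)\,\mu(dy),
$$

where the $w_u$ are positive and the $K_u$ are Markov kernels. Thus $Z$ and $U$ do not interact on the odds ratio scale for $Y_0$, and $Y_1\perp Z\mid(Y_0,U)$.

Rescale $\mu$ so that $\sum_uw_u=1$. For $h\in\mathbb R^r$, put $w[h]=\sum_uh_uw_u$ and $M[h]=\sum_uh_uw_uK_u$. Define

$$
h_{au}(z)=\frac{P(U=u\mid A=a,Z=z)}{\int b_zw_u\,d\mu}.
$$

Then $P_z=b_z\,w[h_0(z)]\,\mu$ and $J_z=b_z\,M[h_1(z)]\,\mu$. Normalizing $h_0$ and $h_1$ to sum to one gives Assumption 1 with $d=2r-2$. Here (IV.2), (IV.3), equilibrium and both stability conditions can all fail.

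**Example 2 (Selection with an unknown link).** Let $b_z$ be a positive density of $Y_0$ given $Z=z$, and suppose that

$$
P(A=1\mid Y_0=y,Z=z)=F\{\theta_1(z)+\theta_2(z)g(y)\}.
$$

The link $F:\mathbb R\to(0,1)$ is unknown and analytic, and $g$ is unknown and bounded. Among the treated, let $Y_1=\tau(Y_0)+\theta_3(Z)+\varepsilon$, with $\varepsilon$ independent of $(Y_0,Z)$. Assumption 1 holds with $d=3$. The strength and sign of confounding, and the conditional ATT, are arbitrary functions of $z$.

**Example 3 (Equilibrium).** Let $U$ be arbitrary. Suppose that $(U,A,Y_0)$ given $Z=z$ has density proportional to $\exp\{\Psi(u,a,y)+H(z,a)+B(z,y)\}$. This is the stationary law of a Gibbs dynamic in which $Z$ does not enter the update of $U$. Suppose also that $Y_1\perp Z\mid(U,A,Y_0)$, and that the odds of treatment are bounded in $Y_0$. Integrating out $U$ gives Assumption 1 with $d=0$. This is an odds ratio counterpart of the equilibrium model of Z. Liu et al. (2025).

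### 2.4 QIV-based Test of the Causal Null Hypothesis

Let $T_1,\dots,T_p$ be bounded measurable functions. We say that $Z$ *moves the outcome along* $T_1,\dots,T_p$ if

$$
b_z(y)\propto\exp\Big\{\sum_{j=1}^p\eta_j(z)T_j(y)+\beta\big(y,\zeta(z)\big)\Big\},\tag{2}
$$

where $\eta(Z)$ has a Lebesgue density on $\mathbb R^p$ conditionally on $\zeta(Z)$. The variable $\zeta(Z)$ takes values in a standard Borel space. The term $\beta$ absorbs any other direct effects.

**Assumption 2 (Relevance).** One of the following holds.

- **(a)** $Z$ moves the outcome along $t,t^2,\dots,t^p$, where $t$ is bounded and one-to-one on the support of $\mu$, and
$$p\ge\max(4d+1,\,2).$$
- **(b)** There is a sequence $T_1,T_2,\dots$ such that no nonzero element of $L^1(\mu)$ is orthogonal to $1$ and to every $T_j$, and $Z$ moves the outcome along $T_1,\dots,T_p$ for every $p$.

Under (a), the QIV affects $p$ features of the outcome distribution, such as location, spread and skewness, on some scale $t$. Condition (b) describes infinitely many QIVs acting along arbitrary functions. The analyst need not know $t$, $T_j$, $\eta$, $\zeta$ or $\beta$. No independence between $\eta(Z)$ and $\theta(Z)$ is assumed, and each may be a function of the same variables.

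A signed kernel $D$ has *finite rank* if the functions $D\phi$, $\phi\in\Phi$, span a finite-dimensional subspace of $L^\infty(\mu)$. A measurable function $\tau$ is *atomless* if $\mu\{y:\tau(y)=s\}=0$ for every $s$. A tilde marks the components of a competing law.

**Theorem 1.** *Let the true law satisfy Assumptions 1 and 2. Let an observationally equivalent law satisfy Assumption 1 with the same $d$. Then, for almost every $z$,*

$$
(J_z-\tilde J_z)(dy,dy_1)=b_z(y)\,D_z(y,dy_1)\,\mu(dy)
$$

*for a kernel $D_z$ of finite rank. Moreover, $J_z$ and $\tilde J_z$ coincide on the graph of every atomless function. In particular, if $Y$ has a continuous distribution among the untreated, then $P(Y_1\ne Y_0\mid A=1,Z)$ is identified.*

Consider the sharp null hypothesis $H_0:P(Y_1=Y_0\mid A=1)=1$. By Theorem 1, confounding of dimension $d$ can neither imitate nor conceal a departure from $H_0$. No model for the alternative is needed beyond Assumption 1.

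More generally, suppose that the true effect is deterministic, so that $Y_1=\tau_Z(Y_0)$ among the treated with each $\tau_z$ atomless. Then $J_z$ is identified in full, even against competing laws with stochastic effects.

### 2.5 QIV-based Identification of Causal Effects

To cover stochastic effects, we add a condition on the treatment response.

**Assumption 3 (Response types).** For each $\theta$,

$$
M_\theta(y,\cdot)=\sum_{c=1}^k\psi_c(y)\,G_c\{\cdot-\tau_c(y)\},
$$

where $k$ is finite, $\psi_c\ge0$, the $G_c$ are probability laws, and the $\tau_c$ are atomless. All of these are unknown and may depend on $\theta$.

Within a hidden type $c$, this says that $Y_1=\tau_c(Y_0)+\varepsilon$, with independent noise $\varepsilon\sim G_c$. Type membership may depend on $Y_0$, and the number of types has no known bound. The response curves need not be monotone or smooth. The noise may be discrete, heavy-tailed or absent.

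**Theorem 2.** *Under Assumptions 1–3, the joint law of $(Y_0,Y_1)$ given $A=1$ and $Z$ is identified. Precisely, every observationally equivalent law that satisfies Assumption 3, and Assumption 1 with the same $d$, has $\tilde J_z=J_z$ for almost every $z$.*

It follows that the conditional and marginal ATT, quantile effects on the treated, and the proportions helped and harmed are all identified.

**Remark 1.** The competing law need not satisfy Assumption 2. Under Assumption 2(b), the bound $d$ need not be known either, since either law can be padded with unused indices.

**Remark 2.** Many binary endpoints are thresholded measurements. An example is hypertension, which Z. Liu et al. (2025) define from blood pressure. Applied to an underlying continuous measurement, Theorem 2 identifies the causal risk difference and the probability of necessity for every threshold.

If only a binary outcome is recorded, some stability is unavoidable. Indeed, take $b_z\mu=P_z$, $w_\theta=1$ and $M_\theta(y,\cdot)=e^{\theta_1y}\,\mathrm{Bernoulli}(\theta_2)$. These two indices reproduce any nondegenerate observed risks together with any counterfactual risk in $(0,1)$.

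Example 1 permits two further conclusions. Call its kernels *nondegenerate* if a kernel $\sum_u\psi_u(y)K_u(y,\cdot)$, with bounded real $\psi_u$, has finite rank only when it vanishes $\mu$-almost everywhere. This requires no additive structure, and Lemma S2 shows that it holds for additive-noise kernels with atomless response curves.

We also use the following completeness condition, for functions $g$ that are conditionally integrable:

$$
E\{g(U,Y_0)\mid A=1,Z\}=0\ \text{ a.s.}\quad\Longrightarrow\quad E\{g(U,Y_0)\mid A=1,Z,Y_0\}=0\ \text{ a.s.}\tag{3}
$$

**Theorem 3.** *Consider two observationally equivalent laws from Example 1, each with $r$ classes. Let the true law satisfy Assumption 2 with $d=2r-2$. For part (a) of that assumption, this means $p\ge\max(8r-7,2)$.*

*(a) If the true law satisfies (3) and the competing kernels are nondegenerate, then $\tilde J_z=J_z$ for almost every $z$.*

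*(b) Suppose that $\tilde J_z=J_z$ almost everywhere, as follows from (a) or from Theorem 2. Suppose also that, under the true law:*

- *the functions $w_1,\dots,w_r$ are linearly independent;*
- *the measures $K_1(y,\cdot),\dots,K_r(y,\cdot)$ are linearly independent for almost every $y$;*
- *$h_1(Z)$ is not almost surely confined to a union of two proper subspaces of $\mathbb R^r$.*

*Then the two laws of $(Y_0,Y_1,A,Z)$ coincide. In particular, the population average treatment effect is identified whenever it exists.*

The conditions in (b) say that the hidden classes differ in prognosis and in response, and that their mix among the treated varies with $Z$. Instability of confounding is therefore what permits extrapolation to the untreated.

### 2.6 Lack of Identification Below the Threshold

The threshold $4d+1$ has a simple explanation. Holding fixed the indices of two competing laws leaves $p-2d$ free directions. These suffice when they number more than $p/2$. Otherwise they may all be even polynomials, which cannot detect a reflection of the outcome.

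**Theorem 4.**

*(a) Let $d\ge0$ and $1\le p<\max(4d+1,2)$. There are two observationally equivalent laws with different ATTs that satisfy Assumptions 1 and 3, and in which $Z$ moves the outcome along $t,\dots,t^p$.*

*(b) Let $d\ge1$ and $p\ge4d+1$. There are two observationally equivalent laws with different ATTs that satisfy Assumptions 1 and 2(a).*

Part (a) shows that the threshold in Theorem 2 is exact. Part (b) shows that the finite-rank ambiguity in Theorem 1 is real, so some restriction such as Assumption 3 is needed to identify the ATT.

## 3 Bounded Estimation and Inference

Suppose that the outcomes lie in a compact interval and that $Z$ lies in a compact metric space. Let $\mathcal Q$ be a weakly compact class of laws of $(Y_0,Y,A,Z)$ that satisfy Assumptions 1 and 3 with a common $d$.

One such class comes from Example 1, with $\mu$ Lebesgue measure on an interval before rescaling. Take $\log b_z(y)$, $\log w_u(y)$ and $\log P(A=a,U=u\mid Z=z)$ uniformly bounded and Lipschitz. Take additive-noise kernels with uniformly bounded, uniformly bi-Lipschitz response curves and uniformly bounded noise. Compactness follows from the Arzelà–Ascoli and Prokhorov theorems.

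Let $\varphi_1,\varphi_2,\dots$ be continuous functions of $(Y,A,Z)$ that are bounded by one and determine the observed law. Let $\mathbb P_n$ be the empirical law of $n$ independent observations, and define

$$
\Delta_n(Q)=\sum_{j\ge1}2^{-j}(Q\varphi_j-\mathbb P_n\varphi_j)^2 .
$$

Let $\hat Q$ minimize $\Delta_n$ over $\mathcal Q$. For $\alpha\in(0,1)$, set

$$
\hat\gamma=\gamma(\hat Q),\qquad C_n=\{\gamma(Q):Q\in\mathcal Q,\ \Delta_n(Q)\le1/(n\alpha)\}.
$$

Since $\hat\gamma$ is the ATT of a probability law, it lies in the natural parameter range.

**Theorem 5.** *If the true law belongs to $\mathcal Q$, then $P(\gamma\in C_n)\ge1-\alpha$ for every $n$. If it also satisfies Assumption 2, then $\hat\gamma\to\gamma$ and $\sup_{c\in C_n}|c-\gamma|\to0$ almost surely, where the supremum of the empty set is zero.*

*Let $\mathcal Q_0$ be a weakly compact class of laws satisfying Assumption 1 and $H_0$. The test that rejects when $\inf_{\mathcal Q_0}\Delta_n>1/(n\alpha)$ has level $\alpha$ on $\mathcal Q_0$. It is consistent against every alternative that satisfies Assumptions 1 and 2 with the same $d$ and with $\mu$ atomless.*

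Coverage does not depend on relevance, so it is unaffected by weak QIVs.

## 4 Discussion

A QIV can identify causal effects even when it modifies both confounding and the treatment response. What matters is the number of directions in which it moves each mechanism, and Theorems 2 and 4 give the exact requirement for polynomial direct effects. Violation of the exclusion restriction is the source of the identifying information.

The results have limits. They require a continuous outcome and continuously distributed QIV scores. They therefore do not contain the theorem of Z. Liu et al. (2025) for a binary outcome and a single binary QIV. The bound $d$ and Assumption 3 remain substantive assumptions, and reporting $C_n$ over several values of $d$ is a natural sensitivity analysis.

We prove consistency but no convergence rate, and we give no efficient algorithm for computing $\hat\gamma$. Rates may be slow, because the problem involves deconvolution. Determining when the ATT can be estimated at the root-$n$ rate is the main open question.

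# Supplementary Materials

## S1 Two Lemmas

Write $Q_\eta(s)=\sum_{j=1}^p\eta_js^j$.

**Lemma S1.** *Let $\nu$ be a finite measure on $\mathbb R$, and let $t$ be measurable, bounded and one-to-one on its support. Let $\Sigma\subset\mathbb R^p$ be a nonempty smooth submanifold of dimension $n$, where $n>p/2$ and $n\ge2$. Let $\lambda$ be a smooth function on $\Sigma$. Let $\mathcal G$ be the vector space of pairs $(g,\tilde g)\in L^\infty(\nu)^2$ such that*

$$
\int\{g-\lambda(\eta)\tilde g\}\,e^{Q_\eta(t)}\,d\nu=0\qquad\text{for all }\eta\in\Sigma .
$$

*Then, at some $\eta\in\Sigma$, the space $\{g-\lambda(\eta)\tilde g:(g,\tilde g)\in\mathcal G\}$ has dimension at most $4p^2$.*

*Proof.* We may replace $\Sigma$ by a nonempty open subset. We do so finitely many times, in ways that do not depend on $(g,\tilde g)$.

*Step 1: vector fields of fixed degree.* For $0\le m\le p$, let $V_m(\eta)$ consist of the tangent vectors at $\eta$ whose coordinates beyond the $m$th vanish. This is the kernel of a smooth bundle map. Passing to an open set on which each of these maps has constant rank makes every $V_m$ a smooth subbundle.

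Let $\mathcal D=\{m:\dim V_m>\dim V_{m-1}\}$. Each increase is by one, so $\mathcal D$ has $n$ elements. After shrinking $\Sigma$ again, choose for each $m\in\mathcal D$ a section $X_m$ of $V_m$ whose $m$th coordinate is one. These vector fields form a frame, and $X_mQ$ is a monic polynomial of degree $m$ at every point of $\Sigma$.

Since $\mathcal D\subset\{1,\dots,p\}$ has more than $p/2$ elements, its greatest common divisor is one. Fix $m\in\mathcal D$. Every residue class modulo $m$ then contains a sum of at most $m-1$ elements of $\mathcal D$, and such a sum is less than $p^2$. Adding copies of $m$ shows that every integer $N\ge p^2$ is a sum of elements of $\mathcal D$.

*Step 2: differentiation.* Fix $(g,\tilde g)\in\mathcal G$. For polynomials $B,C$ whose coefficients are smooth on $\Sigma$, define

$$
I(B,C)=\int\{(g-\lambda\tilde g)B(t)-\tilde g\,C(t)\}\,e^{Q(t)}\,d\nu .
$$

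By hypothesis, $I(1,0)\equiv0$. For a vector field $X$ on $\Sigma$,

$$
X\,I(B,C)=I\big(XB+B\,XQ,\ \ XC+C\,XQ+B\,X\lambda\big).\tag{S1}
$$

Here $X$ acts on coefficients, so it does not raise degrees. Define the moments

$$
a_j=\int(g-\lambda\tilde g)\,t^je^{Q(t)}d\nu,\qquad c_j=\int\tilde g\,t^je^{Q(t)}d\nu .
$$

We claim that, after further shrinking, the following holds at each point of $\Sigma$:

$$
a_j=c_j=0\ \text{ for all }j<2p^2\quad\Longrightarrow\quad a_j=0\ \text{ for all }j.\tag{S2}
$$

*Step 3: $\lambda$ is constant on some open subset.* Restrict to that subset. Apply fields $X_m$ successively to $I(1,0)$, with indices summing to $N$. By (S1), we obtain $I(B,0)\equiv0$ with $B$ monic of degree $N$. For each $N\ge p^2$, the moment $a_N$ is therefore a linear combination of lower moments. This proves (S2).

*Step 4: the remaining case.* Let $m_*$ be the least $m\in\mathcal D$ with $X_m\lambda\not\equiv0$. Shrink $\Sigma$ so that $\kappa=X_{m_*}\lambda$ never vanishes. For $m>m_*$, subtract a smooth multiple of $X_{m_*}$ from $X_m$ so that $X_m\lambda=0$. The polynomial $X_mQ$ remains monic of degree $m$. Now $X_m\lambda=0$ for every $m\neq m_*$.

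Apply a sequence of fields whose indices sum to $N$, exactly $k$ of which equal $m_*$. Induction using (S1) gives $I(B,C)\equiv0$, where

$$
B=s^N+\text{lower terms},\qquad C=k\kappa\,s^{N-m_*}+\text{lower terms},
$$

and $C=0$ if $k=0$. Hence $a_N-k\kappa\,c_{N-m_*}$ is a linear combination of the $a_j$ with $j<N$ and the $c_j$ with $j<N-m_*$.

Since $n\ge2$, there is $m\in\mathcal D$ other than $m_*$. For $N\ge2p^2$, write $N-mm_*$ as a sum of elements of $\mathcal D$. Complete this sum either with $m$ copies of $m_*$ or with $m_*$ copies of $m$. This gives the same $N$ with two different values of $k$. If all the lower moments vanish, the two resulting equations force $a_N=c_{N-m_*}=0$. Induction on $N$ proves (S2).

*Step 5: conclusion.* Fix $\eta$ in the final $\Sigma$. If every $a_j$ vanishes, the Weierstrass theorem shows that $(g-\lambda\tilde g)e^{Q(t)}\nu$ has zero image under $t$. A one-to-one Borel function generates the Borel $\sigma$-field, so $g-\lambda\tilde g=0$. By (S2), the linear map $(g,\tilde g)\mapsto g-\lambda(\eta)\tilde g$ therefore vanishes on a subspace of $\mathcal G$ of codimension at most $4p^2$. ∎

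We use the following observation twice. If $D$ has finite rank, then outside one $\mu$-null set the measures $D(y,\cdot)$ span a finite-dimensional space. To see this, express each $D\phi$ in terms of a basis $D\phi_1,\dots,D\phi_R$, and discard the countably many exceptional null sets. The measure $D(y,\cdot)$ is then determined linearly by the $R$ numbers $D\phi_i(y)$.

The next lemma extends the classical linear independence of translates (Yakowitz and Spragins, 1968).

**Lemma S2.** *Let $D(y,\cdot)=\sum_{c=1}^k\psi_c(y)\,G_c\{\cdot-\tau_c(y)\}$, with real $\psi_c$, probability laws $G_c$ and atomless $\tau_c$. If $D$ has finite rank, then $D(y,\cdot)=0$ for $\mu$-almost every $y$.*

*Proof.* Let $\mathcal E$ be the ring of finite sums $\sum_la_le^{i\omega s_l}$, regarded as functions of $\omega\in\mathbb R$, with complex coefficients and real frequencies $s_l$. A nonzero element of $\mathcal E$ has isolated zeros. Its product with a nonzero continuous function is therefore nonzero.

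Among the characteristic functions $\hat G_c$, choose a maximal subfamily $H_1,\dots,H_m$ that is linearly independent over $\mathcal E$. By maximality, there are a nonzero $E\in\mathcal E$ and elements $R_{cl}\in\mathcal E$ such that $E\hat G_c=\sum_lR_{cl}H_l$ for every $c$. Let $L$ be the finite set of frequencies appearing in the $R_{cl}$. The Fourier transform $\hat D_y$ of $D(y,\cdot)$ satisfies

$$
E\hat D_y=\sum_lE_{yl}H_l,\qquad E_{yl}=\sum_c\psi_c(y)\,e^{i\omega\tau_c(y)}R_{cl}.
$$

The frequencies of $E_{yl}$ lie in the finite set $L_y=\{\tau_c(y)+s:c\le k,\ s\in L\}$.

Suppose that $D(y,\cdot)\ne0$ on a set of positive measure. Because the $\tau_c$ are atomless, we can choose points $y_1,y_2,\dots$ successively in that set so that the $L_{y_i}$ are pairwise disjoint. We can also avoid any prescribed null set.

If a finite combination $\sum_ia_i\hat D_{y_i}$ vanishes, independence of the $H_l$ gives $\sum_ia_iE_{y_il}=0$ for every $l$. Disjointness of frequencies then gives $a_iE_{y_il}=0$ for all $i$ and $l$. Hence $a_iE\hat D_{y_i}=0$, and so $a_i=0$. The measures $D(y_i,\cdot)$ are thus linearly independent, which contradicts finite rank. ∎

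## S2 Technical Proofs

### S2.1 Proof of Theorem 1

We use one result from analytic geometry. The common zero set of finitely many real analytic functions on an open subset of Euclidean space is a countable union of analytic submanifolds. This is Łojasiewicz's stratification theorem; see Bierstone and Milman (1988, Section 2).

*Step 1: the comparison kernel.* Both $\mu$ and $\tilde\mu$ are equivalent to $P_z$, and hence to each other. Since $w_\theta$ is bounded below, $b_z\in L^1(\mu)$. The first part of (1) gives

$$
\tilde b_z\,\tilde\mu\ \propto\ b_z\,\frac{w_{\theta(z)}}{\tilde w_{\tilde\theta(z)}}\,\mu .
$$

For $\xi=(\theta,\tilde\theta)\in\Theta\times\tilde\Theta\subset\mathbb R^{2d}$ and $\lambda\in\mathbb R$, define

$$
N_\xi=\frac{w_\theta}{\tilde w_{\tilde\theta}}\,\tilde M_{\tilde\theta},\qquad D_{\xi,\lambda}=M_\theta-\lambda N_\xi .
$$

Inversion is analytic in the Banach algebra $L^\infty(\mu)$, so $D_{\xi,\lambda}\phi$ is analytic in $(\xi,\lambda)$ for each $\phi\in\Phi$.

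The difference $J_z-\tilde J_z$ is a positive multiple of $b_zD_{\xi(z),\lambda(z)}\mu$, where

$$
\xi(z)=(\theta(z),\tilde\theta(z)),\qquad \lambda(z)=\frac{\int b_z\,M_{\theta(z)}1\,d\mu}{\int b_z\,N_{\xi(z)}1\,d\mu}.\tag{S3}
$$

The second marginals of $J_z$ and $\tilde J_z$ agree. Thus, for almost every $z$,

$$
\int b_z\,D_{\xi(z),\lambda(z)}\phi\;d\mu=0\qquad\text{for all }\phi\in\Phi.\tag{S4}
$$

Linear independence of finitely many $D_{\xi,\lambda}\phi$ is an open condition on $(\xi,\lambda)$. The event that $D_{\xi(Z),\lambda(Z)}$ has infinite rank is therefore measurable. We show that it has probability zero.

*Step 2: under Assumption 2(a).* Condition on $\zeta(Z)=\zeta$, and put $\nu=e^{\beta(\cdot,\zeta)}\mu$. This is a finite measure equivalent to $\mu$. Define $\lambda(\xi,\eta)$ by the ratio in (S3), with $b_z\mu$ replaced by $e^{Q_\eta(t)}\nu$. The denominator is positive, so this function is analytic.

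For $I\subset\Phi$ with $|I|=4p^2+1$, let $\mathcal A_I$ be the set of $(\xi,\eta)$ at which the functions $D_{\xi,\lambda(\xi,\eta)}\phi$, $\phi\in I$, satisfy two conditions:

- they are linearly independent;
- each integrates to zero against $e^{Q_\eta(t)}\nu$.

The first condition is open, and the second is a finite system of analytic equations. Hence $\mathcal A_I$ is a countable union of submanifolds.

Suppose that one of them, $S$, has dimension at least $p$. Near a point where the projection from $S$ to $\xi$ has maximal rank, the constant rank theorem gives a submanifold $\{\xi\}\times\Sigma\subset S$ with $\dim\Sigma\ge p-2d$. The bound on $p$ implies that $p-2d>p/2$ and $p-2d\ge2$.

Apply Lemma S1 to $\Sigma$, the function $\lambda(\xi,\cdot)$, and the pairs $(M_\theta\phi,N_\xi\phi)$ for $\phi\in I$. At some $\eta\in\Sigma$, the functions $D_{\xi,\lambda(\xi,\eta)}\phi$ span a space of dimension at most $4p^2$. This contradicts their independence.

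Every such $S$ therefore has dimension less than $p$, and its projection to $\eta$ is Lebesgue null. The union of these projections over all $S$ and $I$ is also null. If (S4) holds at $z$ and the rank is infinite, then $\eta(z)$ lies in this union. Since $\eta(Z)$ has a density given $\zeta(Z)$, the event has probability zero.

*Step 3: under Assumption 2(b).* Fix $p$ and a set $I\subset\Phi$ with $|I|=2d+2$. Condition on the variable $\zeta(Z)$ in the representation (2) for this $p$, and define $\nu$ as before. Consider the equations

$$
\int D_{\xi,\lambda}\phi\;\exp\Big(\sum_{j\le p}\eta_jT_j\Big)d\nu=0,\qquad\phi\in I,
$$

in the $2d+1+p$ variables $(\xi,\lambda,\eta)$. The solutions at which the Jacobian in $\eta$ has rank $2d+2$ form a manifold of dimension $p-1$, or the empty set. Its projection to $\eta$ is null. Almost surely, then, $(\xi(Z),\lambda(Z),\eta(Z))$ is not such a solution for any of the countably many pairs $(p,I)$.

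Now suppose that (S4) holds at $z$ and that $D=D_{\xi(z),\lambda(z)}$ has infinite rank. Choose $I$ so that the $D\phi$, $\phi\in I$, are independent. The vectors

$$
\Big(\int b_z\,T_j\,D\phi\,d\mu\Big)_{\phi\in I},\qquad j\ge1,
$$

span $\mathbb R^{2d+2}$. Otherwise, for some nonzero combination $g$ of the $D\phi$, the function $b_zg$ would be orthogonal to every $T_j$ and, by (S4), to $1$. Assumption 2(b) excludes this. The Jacobian thus has full rank for large $p$, so $z$ lies in the null event just described.

*Step 4: graphs.* Fix $z$ for which $D_z$ has finite rank. Outside a $\mu$-null set, the measures $D_z(y,\cdot)$ lie in a finite-dimensional space. They are therefore dominated by a single finite measure, which has countably many atoms.

If $\tau$ is atomless, then $\tau(y)$ avoids these atoms for almost every $y$. Hence $D_z(y,\{\tau(y)\})=0$ almost everywhere, and $J_z-\tilde J_z$ vanishes on every Borel subset of the graph of $\tau$. Taking $\tau(y)=y$ gives the last assertion. ∎

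### S2.2 Proof of Theorem 2

By Theorem 1, the kernel $D_{\xi(z),\lambda(z)}$ has finite rank for almost every $z$. Both laws satisfy Assumption 3, and $N_\xi$ is $\tilde M_{\tilde\theta}$ multiplied by a function of $y$. The kernel therefore has the form considered in Lemma S2, and it vanishes $\mu$-almost everywhere. Thus $\tilde J_z=J_z$. ∎

### S2.3 Proof of Theorem 3

Put $\rho_z=w[h_0(z)]/\tilde w[\tilde h_0(z)]$. This function is bounded, and $\tilde b_z\tilde\mu=\rho_zb_z\mu$. Hence $J_z-\tilde J_z=b_zD_z\mu$, where

$$
D_z=M[h_1(z)]-\rho_z\,\tilde M[\tilde h_1(z)].
$$

By Theorem 1, $D_z$ has finite rank for all $z$ in a set $\mathcal Z_0$ of probability one.

*Part (a).* Choose $z_1,\dots,z_k\in\mathcal Z_0$ so that the $h_1(z_i)$ form a basis of the span of $h_1(\mathcal Z_0)$. For $z\in\mathcal Z_0$, write $h_1(z)=\sum_ia_ih_1(z_i)$.

In $D_z-\sum_ia_iD_{z_i}$, the true kernels cancel. What remains has finite rank and is a combination of the $\tilde K_u$ with bounded coefficient functions. By nondegeneracy, it vanishes. So $D_z$ is linear in $h_1(z)$, and there are fixed kernels $F_u$ with

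$$
D_z=\sum_uh_{1u}(z)F_u .
$$

The $F_u$ can be taken to be linear combinations of the $D_{z_i}$, so each $F_u\phi$ is bounded.

For $\phi\in\Phi$, set $g(u,y)=F_u\phi(y)/w_u(y)$. This function is conditionally integrable, and

$$
E\{g(U,Y_0)\mid A=1,Z=z\}=\int b_z\,D_z\phi\,d\mu=0,
$$

$$
E\{g(U,Y_0)\mid A=1,Z=z,Y_0=y\}=\frac{D_z\phi(y)}{w[h_1(z)](y)}.
$$

Condition (3) gives $D_z\phi=0$ almost everywhere. Since $\Phi$ is countable and determining, $\tilde J_z=J_z$ for almost every $z$.

*Part (b).* By Fubini's theorem, for almost every $y$ we have

$$
M[h_1(z)](y,\cdot)=\rho_z(y)\,\tilde M[\tilde h_1(z)](y,\cdot)\qquad\text{for almost every }z.
$$

As $z$ varies, the left side spans a space of dimension $r$. The $r$ measures $\tilde K_u(y,\cdot)$ must therefore be a basis of that space. It follows that there is an invertible matrix $L_y$ such that

$$
M[h](y,\cdot)=\tilde M[L_yh](y,\cdot)\ \text{ for all }h,\qquad L_yh_1(z)=\rho_z(y)\,\tilde h_1(z)\ \text{ for almost every }z.
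$$

Fix one such point $y_*$, and put $L=L_{y_*}$. Then $h_1(Z)$ is almost surely an eigenvector of $L^{-1}L_y$, with eigenvalue $\rho_Z(y)/\rho_Z(y_*)$.

The real eigenvectors of a nonscalar matrix lie in a union of two proper subspaces, namely one eigenspace and the sum of the others. Hence $L_y=\rho(y)L$ for a scalar $\rho(y)$, and $\rho_z(y)=\rho(y)\rho_z(y_*)$ almost everywhere. In particular, $M[h]=\rho\,\tilde M[Lh]$ for all $h$.

Put $h^*=\rho_z(y_*)L^{-1}\tilde h_0(z)$. Then $M[h^*]=\rho_z\tilde M[\tilde h_0(z)]$. Taking total masses gives

$$
w[h^*]=\rho_z\,\tilde w[\tilde h_0(z)]=w[h_0(z)].
$$

Since the $w_u$ are independent, $h^*=h_0(z)$. The two laws of $(Y_0,Y_1)$ among the untreated are $b_zM[h_0(z)]\mu$ and $b_z\rho_z\tilde M[\tilde h_0(z)]\mu$, so they coincide. The laws among the treated agree by hypothesis, and the law of $(A,Z)$ is observed. ∎

### S2.4 Proof of Theorem 4

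Throughout, let $\mu$ be Lebesgue measure on $[-1,1]$, and take $t(y)=y$ and $w_\theta=\tilde w_{\tilde\theta}=1$. Let $Z$ be uniform on a box in $\mathbb R^p$, let $b_z=e^{Q_z}$, and let $P(A=1\mid Z)=1/2$. Only the kernels differ between the two laws.

*Part (a), $d\ge1$.* Since $p\le4d$, the odd indices in $\{1,\dots,p\}$ can be split into two sets $I_1,I_2$, each of size at most $d$. Write $Q_z=E_z+O_{1z}+O_{2z}$, where $E_z$ is the even part and $O_{kz}(y)=\sum_{j\in I_k}z_jy^j$. Choose the box so that $z_j<0$ for $j\in I_1$ and $z_j>0$ for $j\in I_2$.

Take $\theta(z)=(z_j)_{j\in I_1}$ and $\tilde\theta(z)=(z_j)_{j\in I_2}$, padded to dimension $d$. Define

$$
M_{\theta(z)}(y,\cdot)=e^{-2O_{1z}(y)}\delta_y,\qquad \tilde M_{\tilde\theta(z)}(y,\cdot)=e^{-2O_{2z}(y)}\delta_{-y}.
$$

Both laws satisfy Assumptions 1 and 3. Under each, the treated outcome has density proportional to $\exp(E_z-O_{1z}+O_{2z})$. This density has positive mean, because $O_{2z}-O_{1z}$ is odd and positive on $(0,1]$. The ATT is $0$ under the first law and $2E(Y\mid A=1)>0$ under the second.

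*Part (a), $d=0$ and $p=1$.* Take

$$
M(y,\cdot)=1\{y\ge0\}\,\delta_y,\qquad \tilde M(y,\cdot)=1\{y\le0\}\,\delta_{y+1}.
$$

Under both laws, the treated outcome has density proportional to $e^{zy}$ on $[0,1]$. The two ATTs are $0$ and $1$.

*Part (b).* Let $f$ be the standard normal density, and let $\nu(dy_1)=\min_{|y|\le1}f(y_1-y)\,dy_1$. For $\tilde\theta\in(-1,1)$, define

$$
M(y,dy_1)=f(y_1-y)\,dy_1,\qquad \tilde M_{\tilde\theta}(y,dy_1)=M(y,dy_1)+\tfrac12(y-\tilde\theta)\,\nu(dy_1).
$$

Both kernels are nonnegative. Take $\tilde\theta(z)=E(Y\mid A=0,Z=z)$. The added term integrates to zero against $P_z$, so the observed laws agree. However, it raises $E(Y_0\mid A=1,Z=z)$ by $\tfrac12\nu(\mathbb R)\operatorname{var}(Y\mid A=0,Z=z)>0$. The ATTs therefore differ. ∎

### S2.5 Proof of Theorem 5

Let $Q^*$ be the true law. Since $|\varphi_j|\le1$, we have $E\Delta_n(Q^*)\le1/n$. Markov's inequality gives the coverage of $C_n$ and the level of the test.

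Work on the probability-one event that $\mathbb P_n\varphi_j\to Q^*\varphi_j$ for every $j$. On this event, $\Delta_n(Q^*)\to0$. Suppose that $Q_n\in\mathcal Q$ and $\Delta_n(Q_n)\to0$ along a subsequence. Every weak limit point $Q$ lies in $\mathcal Q$ and is observationally equivalent to $Q^*$. By Theorem 2, $\gamma(Q)=\gamma(Q^*)$.

The functional $\gamma(Q)=E_Q\{A(Y-Y_0)\}/E_Q(A)$ is weakly continuous on $\mathcal Q$. Hence $\gamma(Q_n)\to\gamma(Q^*)$ along that subsequence. This applies to $\hat Q$ and to any choice of laws representing points of $C_n$, which proves both convergence statements.

Finally, suppose that the test fails to reject infinitely often. The same compactness argument yields a law in $\mathcal Q_0$ that is observationally equivalent to $Q^*$. By Theorem 1, $Q^*$ satisfies $H_0$. Under an alternative, the test therefore rejects for all large $n$, almost surely. ∎
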